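\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\un}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\sgn}{sgn}

\title{First-order asymptotics and optimal subexponential rates for correlations on towers with non-H\"older Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider towers with integrable return time whose Jacobian has summable variations. We show that correlations are, to first order, the sum of two explicit terms: one due to long returns, the other to the irregularity of the Jacobian. This gives rates that are optimal up to a constant factor, from the borderline of summability to stretched exponentials, for test functions in $L^r$, $1\le r\le2$. In particular, summable variations and a square integrable return time imply summable correlations.
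\end{abstract}

\section*{Introduction}

A tower mixes slowly if orbits take long to return to its base, or if its Jacobian depends on the distant future. Buzzi and Maume-Deschamps \cite{BM} treated the two effects together. Suppose the logarithm of the Jacobian oscillates by $O(n^{-\alpha})$ on $n$-cylinders and the $n$th floor has measure $O(n^{-\beta})$. Their rate is then $n^{1-\min(\alpha,\beta-\eps)}$. For the bounds $e^{-n^a}$ and $e^{-n^b}$ it is $\exp(-n^{\min(a,b)-\eps})$.

We replace these estimates by an expansion in which the two effects add up, and we determine the size of each. The effect of the Jacobian is much smaller than the known bounds suggest. Here is an informal special case.

\begin{theo}
Consider a mixing tower whose log-Jacobian oscillates by at most $w_n$ on $n$-cylinders and whose $n$th floor has measure at most $t_n$. Assume that $w$ and $t$ are regular subexponential sequences with $\sum w_n<\infty$ and $\sum nt_n<\infty$. For smooth $f$ and bounded $g$,
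$$
\left|\int f\cdot g\circ F^n\,d\mu-\int f\,d\mu\int g\,d\mu\right|
\le K(f)\|g\|_\infty\Bigl(\sum_{m\ge0}t_{n+m}+\sum_{m\ge0}\frac{w_{n+m}}{\sqrt{m+1}}\Bigr).
$$
Neither sum can be replaced by a sequence of smaller order.
\end{theo}

\noindent{\it Remarks.}

1. For $w_n=e^{-\lambda n^a}$ the second sum has order $n^{(1-a)/2}e^{-\lambda n^a}$, with the same $\lambda$. For $w_n=n^{-1}(\log n)^{-a}$ it has order $n^{-1/2}(\log n)^{-a}$, whereas $\sum_{k\ge n}w_k$ decays only logarithmically.

2. The main result, Theorem \ref{main}, has a parameter $r\in[1,2]$. It concerns test functions $g$ in $L^r$ and assumes an $r$th moment for the return time. For $r=1$ this adds nothing to the integrability assumed in \cite{BM}.

3. For two smooth observables and power laws, the optimal exponent is $\min(\alpha-\frac12,\beta-1)$ for \emph{all} $\alpha,\beta>1$. The asymptotic formula of Sarig and Gou\"ezel persists when $\alpha>\beta-\frac12$, and this threshold is exact.

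\medskip
\noindent{\it An application to expanding maps.} Take a $C^1$ expanding circle map whose derivative has modulus of continuity $|\log\delta|^{-\alpha}$, $\alpha>1$. It is a tower with one floor and $w_n=O(n^{-\alpha})$. Correlations of a H\"older function with an $L^2$ function are therefore $O(n^{1/2-\alpha})$. Correlations of two H\"older functions are absolutely summable, however close $\alpha$ is to $1$. The rate $n^{1-\alpha}$ of \cite{Kl} is summable only for $\alpha>2$.

\medskip
\noindent{\it Earlier work.} For H\"older Jacobians, Young \cite{Y} obtained the rate $n^{1-\beta}$, and Sarig \cite{S1} and Gou\"ezel \cite{G1} found the leading term. General subexponential tails are treated in \cite{G2,MT}, and non-H\"older observables in \cite{Ly}. Non-H\"older potentials without a tower are studied in \cite{KMS,BFG,Po,Kl,GT}. There the best rate we know of is $n^{1-\alpha}$; it improves to $n^{-\alpha}$ for normalized potentials \cite{BFG}. Our splitting of the Jacobian into finite range pieces is in the spirit of Berbee \cite{Be} and Kalikow \cite{Ka}. Renewal inequalities for non-H\"older potentials appear in \cite{BFG}, and the telescoping in Proposition \ref{boot} is a standard device for dependent sequences, as in \cite{DD}.

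\medskip
Section \ref{sec:res} states the results and Section \ref{sec:tools} collects tools. Section \ref{sec:contr} proves a contraction estimate on the base. Section \ref{sec:long} isolates the term due to the Jacobian and expresses it through Birkhoff sums, which are estimated in Section \ref{sec:sums}. Section \ref{sec:concl} concludes the proofs of the upper bounds, and Section \ref{sec:lower} gives the lower bounds.

\section{Setting and results}\label{sec:res}

We use the towers of \cite{BM}. The base $\Delta_0$ carries a finite measure, a non-singular map $F_0$, and a countable partition into sets $\Delta_{0,j}$ of positive measure. On each of them $F_0$ is one-to-one and the return time $R\ge1$ is constant. The tower $\Delta$ is the union of the floors $\Delta_\ell=\{(x,\ell):R(x)>\ell\}$, and $\nu$ is the measure obtained by copying the base measure on each floor. The map is $F(x,\ell)=(x,\ell+1)$ if $\ell+1<R(x)$, and $F(x,\ell)=(F_0x,0)$ otherwise.

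The copies of the sets $\Delta_{0,j}$ are the {\bf atoms}. An {\bf $n$-cylinder} is obtained by prescribing the atoms visited at times $0,\dots,n-1$. Let $\var_n\zeta$ be the supremum of the oscillations of $\zeta$ on $n$-cylinders. Put $\phi=-\log JF$, where $JF$ is the Jacobian with respect to $\nu$, and $\omega_n=\var_n\phi$. The assumptions are those of \cite{BM}:
\begin{itemize}
\item[(A.I)] $\nu(\Delta)=1$.
\item[(A.II)] The atoms form a generating partition.
\item[(A.III)] $\sum_{n\ge1}\omega_n<\infty$.
\item[(A.IV)] Each $F_0\Delta_{0,j}$ is a union of atoms, of measure at least $\eta>0$.
\end{itemize}
As in \cite{BM}, the index of $\omega_n$ counts iterates of $F$; in \cite{Y} smoothness is measured by counting returns. After the spectral reduction of \cite{BM} we may assume that $F$ is {\bf aperiodic}: for all atoms $P,P'$, we have $\nu(F^{-n}P\cap P')>0$ for large $n$. We identify $\Delta$ with the space of admissible sequences of atoms and extend $\phi$ by continuity.

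Let $\mu=h\nu$ be the absolutely continuous invariant probability and let $\LL$ be the transfer operator for $\nu$. Write
$$\Cor_n(f,g)=\int f\cdot g\circ F^n\,d\mu-\mu(f)\mu(g).$$
A function is {\bf centered} if its $\mu$-mean is zero.

Let $w=(w_n)_{n\ge0}$ and $t=(t_n)_{n\ge0}$ be positive, non-increasing and summable, with $\omega_n\le w_n$ and $\nu(\Delta_n)\le t_n$. Put $v=w+t$. The pair $(w,t)$ is {\bf regular} if one of the following holds:
\begin{itemize}
\item[(P)] $w_n=O(w_{2n})$ and $t_n=O(t_{2n})$;
\item[(S)] $v_{n+1}/v_n\to1$, $\sum_{k\ge n}v_k=O(nv_n)$, and $v_kv_{n-k}\le Ck^{-3}v_n$ for $1\le k\le n/2$.
\end{itemize}
Regularly varying sequences satisfy (P). Stretched exponentials satisfy (S), because $k^a+(n-k)^a-n^a\ge(2-2^a)k^a$ for $k\le n/2$. If one sequence is of each kind, replace the stretched exponential by a fast power. For $r\in[1,2]$ set
$$
T_n=\sum_{k\ge n}t_k,\quad \Omega_n=\sum_{k\ge n}w_k,\quad
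W_n=\sum_{m\ge0}(m+1)^{\frac1r-1}w_{n+m},\quad u_n=T_n+W_n .
$$
Thus $W=\Omega$ when $r=1$. Up to constant factors:
$$
\begin{array}{l|l|l}
w_n&\Omega_n&W_n\ \ (r>1)\\ \hline
n^{-1}(\log n)^{-a},\ a>1&(\log n)^{1-a}&n^{1/r-1}(\log n)^{-a}\\
n^{-\alpha},\ \alpha>1&n^{1-\alpha}&n^{1/r-\alpha}\\
e^{-\lambda n^a},\ 0<a<1&n^{1-a}e^{-\lambda n^a}&n^{(1-a)/r}e^{-\lambda n^a}
\end{array}
$$
With $\|\cdot\|_p$ the norm of $L^p(\nu)$, our norms are
$$
\|f\|_w=\|f\|_\infty+\sup_{n\ge1}\frac{\var_nf}{w_n},\qquad
\|g\|_{(r)}=\|g\|_r+\sup_\ell\frac1{t_\ell}\int_{\Delta_\ell}|g|\,d\nu ,
$$
and $\|f\|_\Omega$, defined like $\|f\|_w$. The norm $\|g\|_{(r)}$ is at most $2\|g\|_\infty$. On any fixed finite set of floors it is equivalent to $\|g\|_r$.

Put $p_k=w_k-w_{k+1}$. Fix functions $\phi_k$, $k\ge1$, constant on $k$-cylinders, such that
\begin{equation}\label{phik}
0\le\phi-\phi_k\le w_k,\qquad 0\le\psi_k:=\phi_{k+1}-\phi_k\le p_k .
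\end{equation}
Such functions exist. Let $\phi^-_k$ be the infimum of $\phi$ on $k$-cylinders, and take $\phi_1=\phi_1^-$ and $\phi_{k+1}=\min(\phi^-_{k+1},\phi_k+p_k)$. Then (\ref{phik}) follows by induction.

Let $E_n=\{(x,\ell):R(x)>\ell+n\}$ be the set of points that do not return to the base within $n$ steps. For centered $f,g$ define
$$
\Theta_n=\int_{E_n}f\cdot g\circ F^n\,d\mu,\qquad
\Gamma_n=\sum_{i\ge1}\int(\phi-\phi_{n+i})\cdot f\circ F^i\cdot g\circ F^{n+i}\,d\mu .
$$

\begin{theo}\label{main}
Let $(w,t)$ be regular, $r\in[1,2]$ and $\sum n^{r-1}t_n<\infty$. Uniformly over centered $f,g$ with $\|f\|_w\le1$ and $\|g\|_{(r)}\le1$,
$$\Cor_n(f,g)=\Theta_n+\Gamma_n+o(T_n+W_n),$$
where $|\Theta_n|\le CT_n$ and $|\Gamma_n|\le CW_n+o(T_n)$.
\end{theo}

Suppose $f,g$ are bounded and supported in $\Delta_0$. After centering them, $\Theta_n=\mu(f)\mu(g)\sum_{k\ge n}\mu(\Delta_k)+O(t_n)$. This is the leading term of \cite{S1,G1}, and it shows that $T_n$ cannot be improved.

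The observables of \cite{BM} satisfy $\|f\|_\Omega<\infty$. Their bound is stated with the $L^1$ norm of $g$ alone, and in that form it cannot hold when $R$ is unbounded. Indeed, $f=\un_{\Delta_0}$ and $g=\un_{\Delta_{n+1}}$ give $f\cdot g\circ F^n=0$, so $|\Cor_n(f,g)|=\mu(\Delta_0)\|g\|_{L^1(\mu)}$. A correct form, with no loss of $\eps$, is the following.

\begin{theo}\label{unif}
Let $(w,t)$ be regular and $\bar v=T+\Omega$. If $\|\zeta\|_\Omega\le1$, then
$$|\LL^n\zeta-\nu(\zeta)h|\le C\bar v_{(n-\ell)_+}\quad\text{on }\Delta_\ell .$$
Consequently $|\Cor_n(f,g)|\le C\bar v_n\|f\|_\Omega\|g\|_{(1)}$.
\end{theo}

The next statement needs no regularity of the sequences.

\begin{coro}\label{summ}
If $R\in L^2$, and $f,g$ are bounded with summable variations, then $\sum_n|\Cor_n(f,g)|<\infty$.
\end{coro}

For two smooth observables and power laws, no moment condition is needed.

\begin{theo}\label{power}
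Let $w_n=C(n+1)^{-\alpha}$ and $t_n=C(n+1)^{-\beta}$ with $\alpha,\beta>1$. Uniformly over centered $f,g$ with $\|f\|_w,\|g\|_w\le1$,
$$\Cor_n(f,g)=O\bigl(n^{-\min(\alpha-1/2,\,\beta-1)}\bigr).$$
If $\alpha>\beta-\frac12$, then $\Cor_n(f,g)=\Theta_n+o(n^{1-\beta})$.
\end{theo}

\begin{theo}\label{lower}
Let $(w,w)$ be regular. Let $r\in\{1,2\}$, or let $1<r<2$ and $w$ be as in the table. There are a tower with $R\equiv1$ and $\omega_n\le w_n$, non-zero functions $f,g_j$ constant on atoms, integers $n_j\to\infty$ and $c>0$ such that
$$|\Cor_{n_j}(f,g_j)|\ge c\,W_{n_j}\|g_j\|_r .$$
For $r=2$ one can take $g_j=f$.
\end{theo}

So the rate in Theorem \ref{main} is optimal for each $r$, as are the exponent and the threshold in Theorem \ref{power}. One endpoint is not treated here. If $t_n=n^{-\beta}$ with $\beta\le2$ and $g$ is merely bounded, Theorem \ref{main} applies with every $r<\beta$, but not with $r=\beta$.

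\section{Distortion, invariant density and convolutions}\label{sec:tools}

From now on $(w,t)$ and $r$ are as in Theorem \ref{main}. Constants $C,c>0$ and all $o(\cdot)$ terms depend only on the tower, $w$, $t$ and $r$, unless otherwise stated. We write $\ell(x)$ for the floor of $x$ and $|\zeta|_0=\sup_{\Delta_0}|\zeta|$.

Note that $\nu(E_n\setminus E_{n+1})=\nu(\Delta_n)$, and that $F^n$ maps $E_n$ onto $\{\ell\ge n\}$ preserving $\nu$. Also
\begin{equation}\label{shift}
\LL^n\zeta(x,\ell)=\begin{cases}\LL^{n-\ell}\zeta(x,0)&\text{if }\ell\le n,\\ \zeta(x,\ell-n)&\text{if }\ell\ge n.\end{cases}
\end{equation}

The preimages of two points of one $k$-cylinder are paired by the inverse branches of $F^n$. The values of $JF^n$ at paired preimages differ by a factor at most $e^{\Omega_k}$.

Call an $n$-cylinder $P$ {\bf returning} if $F^nP\subset\Delta_0$. By (A.III) and (A.IV), $1/JF^n\asymp\nu(P)$ on such a cylinder. Let $\osc_n\zeta$ be the supremum of the oscillations of $\zeta$ on returning $n$-cylinders, with $\osc_0=0$. For $n\ge1$ we get
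\begin{equation}\label{dist}
|\LL^n\zeta|_0\le C\sum_{P\text{ returning}}\nu(P)\sup_P|\zeta|\le C(\|\zeta\|_1+\osc_n\zeta).
\end{equation}
Hence, for any union of atoms $B$,
\begin{equation}\label{atoms}
\LL^n\un\le C\ \text{ on }\Delta,\qquad \LL^n\un_B\le C\nu(B)\ \text{ on }\{\ell<n\}.
\end{equation}

The density $h$ is a limit point of the averages of $\LL^n\un$ and is positive \cite[Section 3]{BM}. Thus $h\le C$ and $\var_k\log h\le\Omega_k$. It need not be bounded below. A conservative aperiodic Markov map with bounded distortion is exact \cite[Theorem 3.2]{ADU}. By Lin's theorem \cite{Li}, $\|\LL^n\zeta-\nu(\zeta)h\|_1\to0$ for every $\zeta\in L^1(\nu)$.

The following lemma makes up for the lack of a lower bound on $h$.

\begin{lem}\label{entr}
There is an integer-valued function $\tau=\tau_1+\tau'\ge1$ such that $\nu(\tau_1>k)\le T_k$, $\tau'\in L^1(\nu)$ and $\LL^k\un_{\{\tau=k\}}\le C\nu(\tau=k)h$.
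\end{lem}

\begin{proof}
Let $Z\subset\Delta_0$ be a finite union of atoms with $\nu(\Delta_0\setminus Z)<\eta/2$. Then $h\ge c$ on $Z$. Let $\tau_1$ and $\tau$ be the first positive times spent in $\Delta_0$ and in $Z$. Then $\{\tau_1>k\}=E_k$.

Condition on a returning $k$-cylinder. By distortion, $F^kx$ is in $Z$ with probability at least $c$, and the next return takes a mean time at most $C$. So $\int(\tau-\tau_1)\,d\nu\le C\sum_i(1-c)^i$.

The set $\{\tau=k\}$ is a union of sets $P\cap F^{-k}Z$ with $P$ returning, and $\nu(P)\le C\nu(P\cap F^{-k}Z)$. So (\ref{dist}) gives $\LL^k\un_{\{\tau=k\}}\le C\nu(\tau=k)\un_Z$.
\end{proof}

Put $v_{i,n}=\sum_{i\le l<n}v_l$, and let $*$ denote convolution of sequences.

\begin{lem}\label{seq}
\begin{itemize}
\item[(a)] $v_n=o(u_n)$ and $u_{n+1}/u_n\to1$.
\item[(b)] $\limsup_nu_n^{-1}\sum_{k=K}^nv_ku_{n-k}\to0$ as $K\to\infty$.
\item[(c)] $\sum_{\ell<n}t_\ell\,v_{n-\ell,n}=o(u_n)$.
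\end{itemize}
Consequently, for non-negative sequences $\rho=O(v)$ and $y=O(u)$,
\begin{equation}\label{conv}
\limsup_n\frac{(\rho*y)_n}{u_n}\le\Bigl(\sum_k\rho_k\Bigr)\limsup_n\frac{y_n}{u_n}.
\end{equation}
\end{lem}

\begin{proof}
We have $0\le u_n-u_{n+1}\le v_n$, so the second claim in (a) follows from the first. Also (\ref{conv}) follows from (a) and (b).

Assume (P). Then $u_n\le Cu_{2n}$, $nt_n\le CT_n$ and $n^{1/r}v_n\le Cu_n$, which gives (a). We have $w_i=o(1/i)$, $T_i=o(i^{1-r})$ and $1-r\le\frac1r-1$. Hence $u_i=o(i^{1/r-1})$, and so $v_n\sum_{i\le n}u_i=o(u_n)$. This bounds the terms $k>n/2$ in (b). The other terms add up to at most $Cu_n\sum_{k\ge K}v_k$. In (c), the terms $\ell\le n/2$ give at most $Cv_n\sum_{i\le n}T_i=o(u_n)$. The others give at most $Ct_n\sum_{i\le n}(T_i+\Omega_i)=o(nt_n)$.

Assume (S). Then (a) follows from $v_{n+1}/v_n\to1$ and $u_n\ge\sum_m(m+1)^{-1/2}v_{n+m}$. Moreover $\sum_{k\le n/2}(k+1)v_kv_{n-k}\le Cv_n$. For $k\le n/2$ we have
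$$u_{n-k}-u_n\le v_{n-k,n}\le kv_{n-k},\qquad u_k+v_{k,n}\le C(k+1)v_k .$$
Splitting the sums at $n/2$ gives (b) and (c).
\end{proof}

\section{A contraction estimate}\label{sec:contr}

\begin{lem}\label{contr}
For each $k\ge1$ there is $N\ge1$ with the following property. If $\zeta$ is bounded, $\nu(\zeta)=0$ and $M_\ell=\sup_{\Delta_\ell}|\zeta|$, then
$$|\LL^N\zeta|_0\le C\Bigl(\frac1k\max_{\ell<k}M_\ell+\var_k(\un_{\ell<k}\zeta)+\sum_{\ell\ge k}t_\ell M_\ell\Bigr),$$
with $C$ independent of $k$.
\end{lem}

\begin{proof}
The functions $\xi$ that are constant on $k$-cylinders and satisfy $|\xi|\le1$ form a compact subset of $L^1(\nu)$. By exactness there is $j\ge k$ with $\Omega_j\le1/k$ such that $\|\LL^j\xi\|_1\le|\nu(\xi)|+1/k$ for all of them. By distortion, $\var_j\LL^j\xi\le C\Omega_j$. So (\ref{dist}) gives $|\LL^{2j}\xi|_0\le C(|\nu(\xi)|+1/k)$. Take $N=2j$.

Apply this, after scaling, to the $\nu$-average of $\un_{\ell<k}\zeta$ over $k$-cylinders. Its integral is at most $\sum_{\ell\ge k}t_\ell M_\ell$ in modulus. The rest of $\zeta$ is handled by (\ref{atoms}).
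\end{proof}

\begin{lem}\label{osc}
For bounded $\varphi$ and $n,k\ge1$,
$$\var_k(\un_{\Delta_0}\LL^n\varphi)\le C\sum_{i<n}(w_{k+n-i}+\Omega_kw_{n-i})\|\LL^i\varphi\|_1+C\osc_n\varphi .$$
\end{lem}

\begin{proof}
Let $y_i=\LL^i\varphi$, and let $x,x'$ lie in one $d$-cylinder. Pass from $y_j(x)$ to $y_j(x')$ by changing one factor $e^\phi$ at a time, starting with the one nearest to $x$. Distortion gives
\begin{equation}\label{tele}
|y_j(x)-y_j(x')|\le C\sum_{i<j}w_{d+j-i}\,\LL^{j-i}|y_i|(x)+C\sup|\varphi(\bar x)-\varphi(\bar x')|,
\end{equation}
where the supremum is over paired preimages $\bar x,\bar x'$ of order $j$.

For $j<n$ put $m_j=\sup_{\Delta_0}\LL^{n-j}|y_j|$. Let $x$ belong to a returning $(n-j)$-cylinder $P$. Averaging (\ref{tele}) over $x'\in P$,
$$|y_j(x)|\le\frac1{\nu(P)}\int_P|y_j|\,d\nu+C\sum_{i<j}w_{n-i}\LL^{j-i}|y_i|(x)+C\osc_n\varphi .$$
Applying $\LL^{n-j}$ gives $m_j\le C(\|y_j\|_1+\osc_n\varphi+\sum_{i<j}w_{n-i}m_i)$. As $w$ is summable, Gronwall's lemma yields
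$$m_j\le C\Bigl(\|y_j\|_1+\osc_n\varphi+\sum_{i<n}w_{n-i}\|y_i\|_1\Bigr).$$
Insert this in (\ref{tele}) with $j=n$, $d=k$ and $x,x'\in\Delta_0$.
\end{proof}

The next proposition allows the initial density to depend on the number of iterations.

\begin{prop}\label{core}
Fix a sequence $s_n=O(u_n)$. Let $A\ge1$ and $n_*\le\infty$. Let $\varphi_n$, $n\ge0$, satisfy $\nu(\varphi_n)=0$, $|\varphi_n|\le1$ and $|\varphi_{n+1}-\varphi_n|\le v_n+\un_{E_n\setminus E_{n+1}}$. Assume that, for $n\le n_*$ and $n'\ge n$,
$$\osc_n\varphi_n+T_n\sup_{E_n}|\varphi_n|\le As_n,\qquad\|\LL^n(\varphi_{n'}-\varphi_n)\|_1\le Au_n .$$
Put $z_n=\LL^n\varphi_n$, $a_n=|z_n|_0$ and $b_n=\sum_\ell t_\ell\sup_{\Delta_\ell}|z_n|$. Then $a_n+b_n\le CAu_n$ for $n\le n_*$. If $n_*=\infty$ and $s_n=o(u_n)$, then $a_n+b_n\le A\cdot o(u_n)$. These bounds depend on $s$, but not on $A$, $n_*$ or $(\varphi_n)$.
\end{prop}

\begin{proof}
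By (\ref{atoms}), for $i\le n$ and $j\ge1$,
\begin{equation}\label{incr}
\|\varphi_n-\varphi_i\|_1+|\LL^j(\varphi_n-\varphi_i)|_0\le Cv_{i,n}.
\end{equation}
So by (\ref{shift}),
\begin{equation}\label{floor}
|z_n(x,\ell)-z_{n-\ell}(x,0)|\le Cv_{n-\ell,n}\qquad(\ell<n),
\end{equation}
while $|z_n|\le\sup_{E_n}|\varphi_n|$ on $\{\ell\ge n\}$.

Let $k$ be an integer, to be fixed below, and let $n\le n_*$. We write $\sigma_n$ for sequences that are $O(u_n)$, and are $o(u_n)$ if $s_n=o(u_n)$. They may depend on $k$, but not on $A$, $n_*$ or $(\varphi_n)$. By (\ref{floor}) and Lemma \ref{seq}(c),
\begin{equation}\label{high}
\sum_{\ell\ge k}t_\ell\sup_{\Delta_\ell}|z_n|\le\sum_{k\le\ell<n}t_\ell a_{n-\ell}+A\sigma_n .
\end{equation}
The case $k=0$ gives $\|z_n\|_1\le b_n\le(t*a)_n+A\sigma_n$.

Next, $\|\LL^i\varphi_n\|_1\le\|z_i\|_1+\min(Cv_{i,n},Au_i)$ for $i<n$. Use the first term of the minimum when $n-i<K$ and the second otherwise. By Lemma \ref{seq}(a) and (b),
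$$\sum_{i<n}w_{n-i}\min(Cv_{i,n},Au_i)\le A\cdot o(u_n).$$
Put $\rho_i=w_{k+i}+\Omega_kw_i$, so that $\rho\le Cw$ and $\sum\rho_i\le C\Omega_k$. Lemma \ref{osc} and (\ref{conv}) give
$$\var_k(\un_{\Delta_0}z_n)\le C(\rho*t*a)_n+A\sigma_n .$$

Apply Lemma \ref{contr} to $z_n$. Use (\ref{floor}) on the floors below $k$ and (\ref{high}) on the others. Bound $z_{n+N}-\LL^Nz_n$ by (\ref{incr}). For $k<n\le n_*$ we obtain
\begin{equation}\label{renew}
a_{n+N}\le Q_n(a)+A\sigma_n,
\end{equation}
where
$$Q_n(a)=C\Bigl(\frac1k\max_{\ell<k}a_{n-\ell}+\max_{\ell<k}(\rho*t*a)_{n-\ell}+\sum_{k\le\ell<n}t_\ell a_{n-\ell}\Bigr)$$
and $C$ does not depend on $k$. By (\ref{conv}), every non-negative $y=O(u)$ satisfies
$$\limsup_n Q_n(y)/u_n\le C(k^{-1}+\Omega_k+T_k)\limsup_n y_n/u_n .$$
Fix $k$ so that the factor on the right is at most $1/4$. Then $Q_n(u)\le u_{n+N}/2$ for large $n$. Now $a_n\le C$ for all $n$, and $Q_n$ is monotone and homogeneous. So induction in (\ref{renew}) gives $a_n\le CAu_n$.

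For the last claim, let $y_n$ be the supremum of $a_n/A$ over all families satisfying the hypotheses with $n_*=\infty$. Then $L=\limsup y_n/u_n$ is finite, and (\ref{renew}) gives $L\le L/4$. So $L=0$. The bounds on $b_n$ follow from (\ref{high}) and (\ref{conv}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{unif}]
Take $r=1$, $s=u=\bar v$, and $\varphi_n=c(\zeta-\nu(\zeta)h)$ for all $n$. Proposition \ref{core} and (\ref{shift}) give the pointwise bound. For the correlations take $\zeta=fh$, and note that $\sum_\ell t_\ell\bar v_{(n-\ell)_+}\le C\bar v_n$ by (\ref{conv}).
\end{proof}

\section{The long range part of the Jacobian}\label{sec:long}

The density $h$ has variations of order $\Omega_n$, which is too large for Theorem \ref{main}. We remove from $h$ the part that depends on times $\ge n$. On the natural extension of $(F,\mu)$ put
$$q_n=\exp\Bigl(-\sum_{i\ge1}(\phi-\phi_{n+i})\circ F^{-i}\Bigr).$$
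Let $\pi_n(x)$ be the conditional expectation of $1-q_n$ given $x\in\Delta$. By (\ref{phik}), $0\le q_{n+1}-q_n\le w_{n+1}$, and
$$0\le\pi_n\le\min(1,\Omega_n),\qquad0\le\pi_n-\pi_{n+1}\le w_n .$$
Explicitly,
$$h(x)(1-\pi_n(x))=\lim_{M\to\infty}\sum_{F^Mx'=x}h(x')\exp\sum_{i=1}^M\phi_{n+i}(F^{M-i}x').$$
When $x$ varies in an $n$-cylinder, $n\ge1$, the exponentials do not change, and $h(x')$ changes by a factor at most $e^{\Omega_M}$. Therefore \emph{$h(1-\pi_n)$ is constant on $n$-cylinders}.

The next lemma is the source of the cancellation. By stationarity, an integral against $\pi_n$ only sees Birkhoff sums.

\begin{lem}\label{cover}
Let $X\in L^1(\mu)$ and $S_m=\sum_{i=1}^mX\circ F^i$. Assume $\mu(|S_m|)\le Dm^{1/r}+D'm$ for all $m$. Put
$$\Gamma=\sum_{i\ge1}\mu\bigl((\phi-\phi_{n+i})\,X\circ F^i\bigr)=\sum_{m\ge1}\mu(\psi_{n+m}S_m).$$
Then $|\Gamma|\le DW_n+D'\Omega_n$ and $|\mu(\pi_nX)-\Gamma|\le2\Omega_n(DW_n+D'\Omega_n)$.
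\end{lem}

\begin{proof}
Let $\xi_k=(1-e^{\phi_k-\phi})q_k$. Telescoping the product that defines $q_n$ gives $1-q_n=\sum_{i\ge1}\xi_{n+i}\circ F^{-i}$. By invariance and summation by parts,
$$\mu(\pi_nX)=\sum_{i\ge1}\mu(\xi_{n+i}\,X\circ F^i)=\sum_{m\ge1}\mu\bigl((\xi_{n+m}-\xi_{n+m+1})S_m\bigr).$$
We have
$$\xi_k-\xi_{k+1}=(e^{\phi_{k+1}-\phi}-e^{\phi_k-\phi})q_k-(1-e^{\phi_{k+1}-\phi})(q_{k+1}-q_k),$$
so $|\xi_k-\xi_{k+1}-\psi_k|\le\Omega_kp_k+w_k^2$. Let $B(m)=Dm^{1/r}+D'm$. Since $B(m)-B(m-1)\le B(m)/m$,
$$\sum_{m\ge1}p_{n+m}B(m)\le\sum_{m\ge1}w_{n+m}\frac{B(m)}m\le DW_n+D'\Omega_n .$$
Both claims follow, using $mw_{n+m}\le\Omega_n$ for the terms $w_{n+m}^2$.
\end{proof}

Let $\FF$ be the set of centered $f$ with $\|f\|_w\le1$. For $f\in\FF$ put
$$\lambda_n=\mu(f\pi_n)+\mu(f\un_{E_n}),\qquad\varphi_n=h\,(f-f\pi_n-f\un_{E_n}+\lambda_n).$$
Then $\nu(\varphi_n)=0$. With $z_n=\LL^n\varphi_n$ we have the exact decomposition
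\begin{equation}\label{dec}
\LL^n(fh)=\LL^n(hf\un_{E_n})+\LL^n(hf\pi_n)-\lambda_nh+z_n .
\end{equation}
Let $a_n,b_n$ be defined from $z_n$ as before, and let
$$c_n=\sup\Bigl\{\int|g\,\LL^n(fh)|\,d\nu:\ f\in\FF,\ \|g\|_{(r)}\le1\Bigr\}.$$
Let $A(n_*)$ be the least $A\ge1$ such that
\begin{equation}\label{defA}
|\mu(f\pi_n\cdot g\circ F^j)|\le Au_j\|g\|_{(r)}\qquad(f\in\FF,\ j\le n_*,\ n\ge j)
\end{equation}
for all $g$. The left side is at most $C\Omega_j\|g\|_1$. So $A(n_*)$ is finite when $n_*<\infty$, and $A(\infty)$ is finite when $r=1$.

\begin{lem}\label{rem}
For $j\le n_*$ we have $a_j+b_j+|\lambda_j|+c_j\le CA(n_*)u_j$. If $A(\infty)<\infty$, then $b_n=o(u_n)$.
\end{lem}

\begin{proof}
Write $A=A(n_*)$, and let $j\le n_*$ and $n\ge j$. Bounded $g$ in (\ref{defA}) give $\|\LL^j(hf\pi_n)\|_1\le2Au_j$. Hence $|\lambda_n|\le CAu_j$ and $\|\LL^j(\varphi_n-\varphi_j)\|_1\le CAu_j$.

The bounds on $\pi_n$ give $|\varphi_n|\le C$ and $|\varphi_{n+1}-\varphi_n|\le C(v_n+\un_{E_n\setminus E_{n+1}})$ for all $n$. On a returning $j$-cylinder, $\varphi_j=f\cdot h(1-\pi_j)+\lambda_jh$, so $\osc_j\varphi_j\le C(w_j+|\lambda_j|\Omega_j)$. On $E_j$ we have $|\varphi_j|\le C(\Omega_j+T_j)$.

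Thus Proposition \ref{core} applies to a fixed multiple of $(\varphi_n)$, with $s_n=w_n+\Omega_nu_n+T_n(\Omega_n+T_n)=o(u_n)$. The bound on $c_j$ follows from (\ref{dec}), whose first term is bounded and supported in $\{\ell\ge j\}$.
\end{proof}

\section{Weighted Birkhoff sums}\label{sec:sums}

In this section $r>1$ and $r'=r/(r-1)$. Let $V(m)$ be the least $V\ge1$ such that
$$\Bigl\|\sum_{i<m}\theta_if\circ F^i\Bigr\|_{L^r(\mu)}\le V\|\theta\|_{\ell^r}$$
for all $f\in\FF$ and all real coefficients $\theta_i$. The same inequality holds in $L^r(\nu)$ with the constant $CV(m)$. Indeed, cut the sum at the time $\tau$ of Lemma \ref{entr}. The first part is at most $\tau^{1/r'}\|\theta\|_{\ell^r}$, and $\int\tau^{r-1}d\nu<\infty$. The second part is controlled by $\LL^k\un_{\{\tau=k\}}\le C\nu(\tau=k)h$.

We first bound (\ref{defA}) in terms of $V$, and then $V$ in terms of (\ref{defA}).

\begin{lem}\label{blocks}
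Let $f\in\FF$, $d=\lfloor j/4\rfloor$ and $\kappa_j=T_d+\max_{d<k\le2d}c_k$. For $X=f\cdot g\circ F^j$,
$$\mu(|S_m|)\le C\bigl(V(j)m^{1/r}+\kappa_jm\bigr)\|g\|_{(r)} .$$
Consequently, for $n\ge j$,
\begin{equation}\label{covb}
|\mu(f\pi_n\cdot g\circ F^j)|\le C\bigl(V(j)W_n+\Omega_n\kappa_j\bigr)\|g\|_{(r)} .
\end{equation}
If $g$ is supported in $\{\ell<d\}$, both bounds hold with $\|g\|_r$ in place of $\|g\|_{(r)}$.
\end{lem}

\begin{proof}
The part of $g$ on $\{\ell\ge d\}$ contributes at most $CmT_d\|g\|_{(r)}$. So assume that $d\ge1$, that $g$ is supported in $\{\ell<d\}$, and that $\|g\|_r=1$. Consider a block of length $d'\le d$:
$$Y=\sum_{i<d'}X\circ F^i=\sum_{i<d'}f\circ F^i\cdot g_i\circ F^{2d},\qquad g_i=g\circ F^{j-2d+i}.$$
Since $j-2d\ge d$, (\ref{atoms}) gives $\|g_i\|_{(r)}\le C$. Let $Y'$ be the restriction of $Y$ to the set where $\ell(F^{2d}x)\le d$. Then $\mu(|Y-Y'|)\le Cd'T_d$.

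Fix $y$ with $\ell(y)\le d$. Put $H_y=\sum_{i<d'}g_i(y)f\circ F^i$ and $s=2d-\ell(y)\ge d$. Then $\var_sH_y\le\sum_i|g_i(y)|w_{s-i}\le C\max_i|g_i(y)|$. By (\ref{shift}), (\ref{dist}) and the distortion of $h$,
$$\LL^{2d}(h|H_y|^r)(y)\le C\mu(|H_y|^r)+C\max_i|g_i(y)|^r\le CV(j)^r\sum_i|g_i(y)|^r .$$
Integrating in $y$ gives $\mu(|Y'|^r)\le CV(j)^rd'$.

Let $Y''$ be the conditional expectation of $Y'$ given $F^{2d}x$. Then
$$\mu(|Y''|)\le\sum_{i<d'}\int|g_i\,\LL^{2d-i}(fh)|\,d\nu\le Cd'\kappa_j .$$

Now cut $\sum_{i<m}X\circ F^i$ into blocks of length $d$, the last one possibly shorter. The functions $(Y'-Y'')\circ F^{bd}$, with $b$ of a given parity, are reverse martingale differences. For martingale differences $D_b$, the von Bahr--Esseen inequality \cite{BE} states that $\mu(|\sum D_b|^r)\le2\sum\mu(|D_b|^r)$. These terms thus contribute $CV(j)m^{1/r}$, and the others contribute $Cm\kappa_j$. Finally, (\ref{covb}) follows from Lemma \ref{cover}.
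\end{proof}

\begin{prop}\label{boot}
The sequence $V$ is bounded, $\Omega_j\kappa_j=o(u_j)$, and $A(\infty)<\infty$.
\end{prop}

\begin{proof}
In Steps 1--3 we assume (P), so that $u_n\le Cu_{2n}$.

\emph{Step 1: $A(n)\le CV(n)$.} For $j\le n$, Lemma \ref{rem} gives $\kappa_j\le CA(n)u_j$. By (\ref{covb}), the inequality (\ref{defA}) holds at the index $j$ with the constant $CV(n)+C\Omega_jA(n)$. Choose $j_0$ with $C\Omega_{j_0}\le1/2$, and use the trivial bound for $j<j_0$. This gives $A(n)\le CV(n)+A(n)/2$.

\emph{Step 2.} For $f\in\FF$, bounded $G$ and $k\ge1$, we claim that
\begin{equation}\label{mixed}
|\Cor_k(f,G)|\le CV(k)u_k\|G\|_r+C(T_k+k^{2-r}v_k)\|G\|_\infty .
\end{equation}
The floors $\ell\ge\lfloor k/4\rfloor$ contribute at most $CT_k\|G\|_\infty$. On the other floors use (\ref{dec}), whose first term vanishes there. The second and third terms contribute $CV(k)u_k\|G\|_r$, by Lemmas \ref{blocks} and \ref{rem} and Step 1. For the fourth, (\ref{floor}) gives $|z_k|\le CV(k)u_k+C\ell v_k$ on $\Delta_\ell$, and $\sum_{\ell<k}\ell t_\ell\le Ck^{2-r}$.

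\emph{Step 3: $V$ is bounded.} Let $\chi(x)=|x|^{r-1}\sgn x$. We use the elementary inequalities
$$|x+y|^r\le|x|^r+r\chi(x)y+2|y|^r,\qquad|\chi(x)-\chi(y)|\le2|x-y|^{r-1}.$$
Let $\theta$ be supported in $[0,m)$ with $\|\theta\|_{\ell^r}=1$, and put $U_i=\sum_{l\ge i}\theta_lf\circ F^l$. Then
$$\mu(|U_0|^r)\le2+r\sum_i\theta_i\,\mu\bigl(f\circ F^i\cdot\chi(U_{i+1})\bigr).$$
Write $\chi(U_{i+1})=\sum_k(\chi(U_{i+k})-\chi(U_{i+2k}))$, where $k$ runs over the powers of $2$ below $m$. The term of index $k$ has the form $G\circ F^{i+k}$. Let $\theta_{i,k}$ be the $\ell^r$ norm of $\theta$ on $[i+k,i+2k)$. Then
$$\|G\|_r\le\|G\|_{r'}\le C(V(k)\theta_{i,k})^{r-1},\qquad\|G\|_\infty\le2(k^{1/r'}\theta_{i,k})^{r-1}.$$
By H\"older's inequality, $\sum_i|\theta_i|\theta_{i,k}^{r-1}\le k^{1/r'}$. So (\ref{mixed}) yields
$$V(m)^r\le2+C\sum_{k=2^l<m}\bigl(k^{1/r'}u_kV(k)^r+k^{r-1}T_k+kv_k\bigr).$$
Moreover
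\begin{equation}\label{dyad}
\sum_{k=2^l}\bigl(k^{1/r'}u_k+k^{r-1}T_k+kv_k\bigr)<\infty .
\end{equation}
Indeed, the terms involving $T$ are controlled by $\sum n^{r-2}T_n<\infty$, because $1/r'\le r-1$. The terms involving $W$ are controlled by
$$\sum_{n\ge1}n^{-1/r}\sum_{m\ge0}(m+1)^{-1/r'}w_{n+m}\le C\sum_nw_n .$$
Gronwall's lemma now shows that $V$ is bounded. By Step 1 and Lemma \ref{rem}, $A(\infty)<\infty$ and $c_j+\kappa_j=O(u_j)$. This settles the case (P).

\emph{Step 4: the case (S).} Letting $n\to\infty$ in (S) gives $v_k=O(k^{-3})$. Apply the case (P) to the larger pair $\tilde w_n=\tilde t_n=C(n+1)^{-3}$, whose norms are smaller. It shows that $V$ is bounded and $c_k=O(k^{-2})$. So $\Omega_j\kappa_j\le Cjv_j\cdot j^{-2}=o(u_j)$. Then (\ref{covb}) gives $A(\infty)<\infty$.
\end{proof}

\section{Conclusion}\label{sec:concl}

\begin{proof}[Proof of Theorem \ref{main}]
Integrate (\ref{dec}) against the centered function $g$:
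$$\Cor_n(f,g)=\Theta_n+\mu(f\pi_n\cdot g\circ F^n)+\nu(gz_n).$$
We have $|\Theta_n|\le C\int_{\ell\ge n}|g|\,d\nu\le CT_n$. Since $A(\infty)<\infty$, Lemma \ref{rem} gives $|\nu(gz_n)|\le b_n=o(u_n)$.

Apply Lemma \ref{cover} to $X=f\cdot g\circ F^n$. If $r=1$, take $D=C$ and $D'=0$. If $r>1$, take $D=C$ and $D'=C\kappa_n$, as allowed by Lemma \ref{blocks} and Proposition \ref{boot}. In both cases $|\Gamma_n|\le CW_n+o(u_n)$, and the middle term equals $\Gamma_n+O(\Omega_nu_n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{summ}]
For a non-zero, non-increasing sequence $y\ge0$, put $\tilde y_n=\max_{k\le n}y_k\bigl(\frac{k+1}{n+1}\bigr)^3$. This is a positive non-increasing majorant of $y$, and $\tilde y_n\le8\tilde y_{2n}$. Also $\tilde y_n\le C(n+1)^{-3}\sum_{k\le n}(k+1)^2y_k$. So each of the conditions $\sum y_n<\infty$ and $\sum ny_n<\infty$ passes to $\tilde y$.

We can therefore choose $(w,t)$ satisfying (P), with $\sum nt_n<\infty$ and $\|f\|_w,\|g\|_w<\infty$. Center and normalize $f,g$, and take $r=2$. For suitable signs, $G=\sum_{i<k}\pm g\circ F^i$ satisfies
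$$\sum_{k\le n<2k}|\Cor_n(f,g)|=\Cor_k(f,G).$$
By Proposition \ref{boot}, $\|G\|_2\le C\sqrt k$. By (\ref{mixed}), the sum is at most $C(\sqrt k\,u_k+kT_k+kv_k)$. Conclude with (\ref{dyad}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{power}]
Let $d_n=T_n+\sup_{f,g\in\FF}|\Cor_n(f,g)|$. By Theorem \ref{unif}, $d_n\to0$. Fix $\delta\in(0,1/8]$ and let $m=\lfloor\delta n\rfloor$. In this proof the $o(\cdot)$ terms may depend on $\delta$, but $C$ does not. By invariance,
$$m\Cor_n(f,g)=\sum_{i<m}\int f\circ F^i\cdot g\circ F^{n+i}\,d\mu .$$
Split the integrals according to the first time $s\ge m$ at which the orbit is in $\Delta_0$.

\emph{The part $s\le2m$.} Put
$$H_y=\sum_{i<m}g(F^iy)\,f\circ F^i,\quad J(y)=1+\|H_y\|_{L^2(\mu)},\quad\zeta_y=\un_{\ell\le m}\LL^{2m}(hH_y).$$
This part equals $\int\LL^{n-2m}\zeta_y(y)\,d\nu(y)$. Since $\var_{m+k}H_y\le\Omega_k$, (\ref{dist}) and distortion give $\|\zeta_y\|_\Omega\le CJ(y)$. Also $\int\nu(\zeta_y)\,d\mu(y)=0$, because $g$ is centered. Apply Theorem \ref{unif}, separately for $\ell(y)\le n/2$ and $\ell(y)>n/2$. It bounds this part by $C\bar v_n\nu(J)+CT_n\sup J$.

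We have $\sup J\le C(m\sum_{l<m}d_l)^{1/2}=o(m)$. To bound $\nu(J)$, cut the sum $H_y$ at the time $\tau(y)$ of Lemma \ref{entr}. This gives
$$\nu(J)\le C\sum_{l<m}T_l+C\Bigl(\sum_{i,i'<m}|\Cor_{|i-i'|}(f,f)\Cor_{|i-i'|}(g,g)|\Bigr)^{1/2}\le C\Bigl(m\sum_{l<m}d_l^2\Bigr)^{1/2}.$$

\emph{The part $2m<s\le n+i$ of the $i$th integral.} The set $B_s$ on which the first time equals $s$ is a union of $m$-cylinders, and $\mu(B_s)\le Ct_m$. So $\|\LL^s(h\un_{B_s}f\circ F^i)\|_\Omega\le Ct_m$. Since $g$ is centered, Theorem \ref{unif} shows that $B_s$ contributes at most $Ct_m\bar v_{n+i-s}$. The sum over $s$ is $t_m\cdot o(n)=o(T_n)$.

\emph{The part $s>n+i$ of the $i$th integral.} This set contains $F^{-i}E_n$, and exceeds it by a set of measure at most $Cmt_{n-m}\le C\delta T_n$. So it contributes $\Theta_n+O(\delta T_n)$.

Altogether,
\begin{equation}\label{sym}
|\Cor_n(f,g)-\Theta_n|\le C\delta T_n+o(T_n)+C\bar v_n\Bigl(\frac1m\sum_{l<m}d_l^2\Bigr)^{1/2}.
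\end{equation}
Take $\delta=1/8$ and put $\gamma_0=\min(\alpha,\beta)-1>0$. If $d_n=O(n^{-\gamma})$ with $0\le\gamma<1/2$, then (\ref{sym}) gives $d_n=O(n^{1-\beta}+n^{-\gamma-\gamma_0})$. Start from $\gamma=0$. After finitely many steps, either $d_n=O(n^{1-\beta})$ or $\sum d_l^2<\infty$. In the second case (\ref{sym}) gives $d_n=O(n^{1-\beta}+n^{-\gamma_0-1/2})$. This proves the first claim.

If $\alpha>\beta-\frac12$, then $d_l=O(l^{1-\beta})$, and the last term of (\ref{sym}) is $o(T_n)$ for each $\delta$. Letting $\delta\to0$ proves the second claim.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We prove Theorem \ref{lower} by choosing the functions $\psi_k$ so that $\Gamma_n$ is as large as possible.

Let $F$ be the full shift on the alphabet $\mathbb Z\setminus\{0\}$, with $R\equiv1$. Let
$$\phi(x)=-|x_0|\log2-P+\sum_{k\ge1}\psi_k(x),$$
where $\psi_k$ depends on $x_0,\dots,x_k$, is even under $x\mapsto-x$, and satisfies $0\le\psi_k\le p_k$. Then $\omega_n\le w_n$, and the partial sums satisfy (\ref{phik}).

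On a countable full shift, a potential with summable variations and finite pressure has a conformal probability measure \cite{S2}. So for a suitable constant $P$ there is a probability $\nu$ with Jacobian $e^{-\phi}$. Here $h\asymp1$, and the $\mu$-measure of an $n$-cylinder is comparable to $1/JF^n$ on it. In particular, $\mu$ is comparable to the product of its marginals on two ordered disjoint intervals of coordinates. The constants in these comparisons depend only on $w$. By uniqueness $\mu$ is symmetric, so odd functions are centered.

Theorem \ref{main} applies with $t_n=w_n/(w_0(n+1)^2)$. We have $u\asymp W$, and $\Theta_n=0$ for $n\ge1$.

Let $f=\sgn x_0$. We choose inductively integers $n_j,m_j$ and odd functions $g_j$ of $x_0$ with $|g_j|\le1$. For $n=n_j$ put
$$S_m=\sum_{i=1}^mf\circ F^i\cdot g_j\circ F^{n+i},\qquad\psi_{n+m}=p_{n+m}\un_{\{S_m>0\}}\quad(1\le m\le m_j).$$
All other $\psi_k$ are zero. Take $n_{j+1}>n_j+m_j$ so large that $\sum_{k>n_{j+1}}kp_k\le W_{n_j}\|g_j\|_r/j$. This is possible because $\|g_j\|_r$ is known in advance up to a constant factor. Then
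$$\Gamma_n=\sum_{m\le m_j}p_{n+m}\,\mu(S_m^+)+o(W_n)\|g_j\|_r .$$
Now $2\mu(S_m^+)=\mu(|S_m|)+m\Cor_n(f,g_j)$ and $\sum_mmp_{n+m}\le\Omega_n$. So Theorem \ref{main} gives, as $j\to\infty$,
\begin{equation}\label{low}
(1+O(\Omega_n))\Cor_n(f,g_j)=\frac12\sum_{m\le m_j}p_{n+m}\,\mu(|S_m|)+o(W_n)\|g_j\|_r .
\end{equation}
It remains to bound the sum from below.

\medskip\noindent\emph{The case $r=2$.} Take $g_j=f$ and $m_j=n$. Let $\mu'$ be the measure built from the first $j-1$ stages only. The two potentials differ by at most $w_n$, and $nw_n$ is bounded. So $\mu\ge c\mu'$ on $(2n+1)$-cylinders. Hence, for $m\le n$,
$$\mu(|S_m|)\ge c\iint\Bigl|\sum_{i=1}^mf(F^ix)f(F^iy)\Bigr|\,d\mu'(x)\,d\mu'(y).$$
Under $\mu'$ the signs form a mixing Markov chain of finite order. The last sum therefore obeys the central limit theorem, with variance $\sum_{k\in\mathbb Z}\mu'(f\cdot f\circ F^{|k|})^2\ge1$. Thus $\mu(|S_m|)\ge c\sqrt m$ for $m_0\le m\le n$. Here $c$ does not depend on $j$, and $m_0$ depends only on the earlier stages. Since $w_n=o(W_n)$, we can take $n$ so large that $\sqrt{m_0}\,w_n\le W_n/j$.

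Since $kw_k\to0$, there are arbitrarily large $M$ with $kw_k\le Mw_M$ for all $k\ge M$. Choose $n=\lceil2M/3\rceil$ for such an $M$. Then $w_{2n+1}\le\frac34w_M$, and summation by parts gives
$$\sum_{m\le n}p_{n+m}\sqrt m=\sum_{m\le n}(\sqrt m-\sqrt{m-1})(w_{n+m}-w_{2n+1})\ge\frac18\sum_{m\le M-n}\frac{w_{n+m}}{\sqrt m}.$$
The last sum is at least $c\sqrt M\,w_M$, while $\sum_{m>M-n}w_{n+m}/\sqrt m\le C\sqrt M\,w_M$. So it is at least $cW_n$, and (\ref{low}) gives the result.

\medskip\noindent\emph{The case $r<2$.} Take $g_j=\sgn(x_0)\un_{\{|x_0|=l\}}$, so that $\|g_j\|_r\asymp2^{-l/r}$. Let $Z$ count the symbols $\pm l$ among $x_{n+1},\dots,x_{n+m}$. If $Z=1$ then $|S_m|=1$. Therefore
$$\mu(|S_m|)\ge\mu(Z)-\mu(Z(Z-1))\ge cm2^{-l}-Cm^24^{-l}.$$
Choose $l$ with $m_j2^{-l}\in[c_0/2,c_0]$, where $c_0$ is a small constant. The sum in (\ref{low}) is then at least
$$c\,\|g_j\|_r\;m_j^{1/r-1}\sum_{m\le m_j}mp_{n+m}.$$
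If $r=1$, the last sum tends to $\Omega_{n+1}\sim W_n$ as $m_j\to\infty$, and we take $m_j$ large. If $1<r<2$, take $m_j=n$ for the first two rows of the table and $m_j=\lceil n^{1-a}\rceil$ for the third. The bound is then at least $c\|g_j\|_r\,m_j^{1/r}w_n\asymp\|g_j\|_rW_n$. This completes the proof of Theorem \ref{lower}. \qed

\end{document}
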